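\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\x}{\mathsf{x}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Equivalence between Soergel's conjecture and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Soergel category of a Coxeter system depends on a realization, and so does Soergel's conjecture. Elias and Williamson proved the conjecture for real realizations with positive Cartan matrix. We prove a converse. For almost all Coxeter systems, a realization in characteristic zero with algebraic Cartan matrix satisfies Soergel's conjecture if and only if, after rescaling the roots, some Galois conjugate of this matrix is positive. In affine type $A$, the $q$-deformed realization satisfies the conjecture in every rank if and only if $q$ is transcendental or has a positive real conjugate, although it is reflection faithful whenever $q$ is not a root of unity.
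\end{abstract}

\maketitle

\section*{Introduction}

In \cite{S}, Soergel attached to a Coxeter system $(W,\cS)$ and a reflection faithful representation $V$ a category of bimodules $\mathbf{B}(V)$ whose split Grothendieck ring is the Hecke algebra. He conjectured that in characteristic zero its indecomposable objects give the Kazhdan--Lusztig basis. This basis does not depend on $V$, but the category does, so there is one conjecture for each $V$. The category is now available without any faithfulness hypothesis \cite{A}, and one can ask for which $V$ the conjecture is true.

Libedinsky \cite{L2} proved the first equivalences between these conjectures, and it is now known that only the Cartan matrix of $V$ matters \cite{H}. Elias and Williamson \cite{EW} proved the conjecture when this matrix is real and satisfies a positivity condition. Their proof is Hodge theoretic and depends on the order of $\R$, whereas the statement is purely algebraic. Riche's report \cite{R} mentions that specialists doubt the conjecture over other fields of characteristic zero. On the other hand, no positivity is needed for universal Coxeter groups \cite{EL}. For the $q$-deformed realization of affine type $A$ introduced by Elias \cite{E2}, the conjecture fails at roots of unity \cite{EH}, while the quantum Satake equivalence holds at all other parameters \cite{ET}.

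We show that in general the positivity used by Elias and Williamson is a \emph{consequence} of Soergel's conjecture. Up to Galois conjugation, their theorem is then the whole truth.

In Section 1 we give the definitions, including a condition on the Coxeter graph which a random Coxeter system of large rank satisfies with probability tending to one. In Section 2 we state the two main theorems. The first (Theorem \ref{main}) determines, for these Coxeter systems, all algebraic Cartan matrices for which Soergel's conjecture holds. The second (Theorem \ref{affine}) determines all $q$ for which it holds in affine type $A$ in every rank.

In Section 3 we work over the fraction field of the polynomial ring to produce numbers that Soergel's conjecture prevents from vanishing. They are intersection forms of size one. The use of such forms comes from Williamson's counterexamples in positive characteristic \cite{W}, and their computation in the nil Hecke ring comes from He and Williamson \cite{HW}. The new point is that, inside one fixed Coxeter group, these numbers can be made to add and multiply. In Section 4 we deduce that no sum of certain products of Cartan data vanishes, and a Perron--Frobenius argument turns this into a real embedding.

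\section{Definitions}

\subsection{}
Let $(W,\cS)$ be a Coxeter system with $\cS$ finite, with length function $\ell$ and Bruhat order $\le$. Let $m_{st}$ be the order of $st$. We write $s\perp t$ if $m_{st}=2$ and $s\sim t$ if $m_{st}\ge3$. In the second case we call $s$ and $t$ \emph{adjacent}. Both relations imply $s\ne t$.

The Hecke algebra $\cH$ has the standard basis $\{H_x\}$ over $\Z[v,v^{-1}]$, with $H_s^2=1+(v^{-1}-v)H_s$. Its Kazhdan--Lusztig basis is $\{C_x\}$, with $C_s=H_s+v$. We write $h_x(h)$ for the coefficient of $H_x$ in $h\in\cH$. For $K\subseteq\cS$, let $W_K$ and $\cH_K$ be the parabolic subgroup and subalgebra. The projection $\pr_K:\cH\to\cH_K$ which kills the $H_x$ with $x\notin W_K$ is a map of $\cH_K$-bimodules.

\begin{defn}\label{real}
Let $\Bbbk$ be a field of characteristic zero. Consider a finite-dimensional $\Bbbk$-vector space $V$ with elements $\alpha_s\in V^*$ and $\alpha_s^\vee\in V$ for $s\in\cS$. Its \emph{Cartan matrix} is $A_{st}=\langle\alpha_t,\alpha_s^\vee\rangle$. For a pair $s\sim t$, define quantum numbers in an algebraic closure of $\Bbbk$ by
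\[
[0]=0,\qquad [1]=1,\qquad [2]^2=A_{st}A_{ts},\qquad [j+1]+[j-1]=[2][j].
\]
We call $V$ a \emph{realization} if $A_{ss}=2$, if $A_{st}=0$ for $s\perp t$, and if for $s\sim t$ we have $[j]\neq0$ for $0<j<m_{st}$, and $[m_{st}]=0$ when $m_{st}$ is finite.
\end{defn}

The group $W$ acts on $V^*$ by $s(\lambda)=\lambda-\langle\lambda,\alpha_s^\vee\rangle\alpha_s$, and dually on $V$. We do not assume that this action is faithful. A representation is \emph{reflection faithful} if it is faithful and the elements whose fixed space is a hyperplane are exactly the reflections of $W$. Every such representation over $\Bbbk$ is a realization. A \emph{rescaling} replaces $(\alpha_s,\alpha_s^\vee)$ by $(d_s^{-1}\alpha_s,d_s\alpha_s^\vee)$ with $d_s\in\Bbbk^\times$. It multiplies $A_{st}$ by $d_s/d_t$ and does not change the action.

\begin{defn}
A real Cartan matrix is \emph{positive} if for all $s\sim t$ we have $A_{st}<0$ and
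\[
A_{st}A_{ts}=4\cos^2(\pi/m_{st})\quad(m_{st}<\infty),\qquad A_{st}A_{ts}\ge4\quad(m_{st}=\infty).
\]
A Cartan matrix over $\Bbbk$ is \emph{Galois positive} if, after a rescaling, the field generated by its entries has an embedding in $\R$ which makes it positive.
\end{defn}

The basic example is the geometric realization $V_0$, with $A_{st}=-2\cos(\pi/m_{st})$.

\begin{defn}
The system $(W,\cS)$ is \emph{rich} if for all disjoint $P,P'\subseteq\cS$ with $|P|+|P'|\le40$ there is $s\in\cS$ with $s\sim t$ for all $t\in P$ and $s\perp t$ for all $t\in P'$.
\end{defn}

\begin{rem}\label{random}
Almost all Coxeter systems are rich. Indeed, take $|\cS|=n$ and choose the $m_{st}$ independently, according to any fixed law for which $m_{st}=2$ and $m_{st}\neq2$ both have probability at least $\epsilon>0$. The system fails to be rich with probability at most $(2n+1)^{40}(1-\epsilon^{40})^{n-40}$, which tends to zero. The same estimate shows that every Coxeter system is a parabolic subsystem of a rich one. We have not tried to lower the number $40$.
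\end{rem}

\subsection{}
Let $R$ be the symmetric algebra of $V^*$, with $V^*$ in degree $2$, and let $Q$ be its fraction field. We put $M(j)_i=M_{i+j}$ and write $MN$ for $M\otimes_RN$.

Following Abe \cite{A}, we consider graded $R$-bimodules $M$ equipped with a decomposition $M_Q:=M\otimes_RQ=\bigoplus_{x\in W}M_Q^x$ such that $mf=x(f)m$ for $m\in M_Q^x$ and $f\in R$. Morphisms respect the decomposition, and $\varphi_x$ denotes the component of a morphism $\varphi$ at $x$. The \emph{stalk} $M^x$ is the image of $M$ in $M_Q^x$. The bimodule $B_s=R\otimes_{R^s}R(1)$ has components at $1$ and $s$, given by $f\otimes g\mapsto fg$ and $f\otimes g\mapsto fs(g)$.

\begin{defn}
The \emph{Soergel category} $\mathbf{B}(V)$ consists of the direct summands of finite direct sums of shifts of the Bott--Samelson bimodules $B_{s_1}\cdots B_{s_l}$.
\end{defn}

For reflection faithful $V$ this is Soergel's original category. The following facts are due to Soergel \cite{S} and Libedinsky \cite{L1} in that case. Abe \cite[\S\S2--5]{A} proved them whenever the finite dihedral parabolic subgroups act reflection faithfully, which Definition \ref{real} ensures.

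\begin{enumerate}
\item[(B1)] The category is Krull--Schmidt. Its indecomposable objects are the $B_x(j)$ for $x\in W$ and $j\in\Z$. One has $B_x^x\simeq R(\ell(x))$ as a left module, and $B_x^y=0$ unless $y\le x$.
\item[(B2)] Stalks are graded free. If $M^x\simeq\bigoplus_jR(\ell(x)+j)^{n_j}$, put $h_x(M)=\sum_jn_jv^j$. Then $\ch M=\sum_xh_x(M)H_x$ defines a ring isomorphism from the split Grothendieck ring to $\cH$, and $\ch B_s=C_s$.
\item[(B3)] There is a linear duality $\mathbb D$ with $\mathbb D(B_x(j))\simeq B_x(-j)$, such that $(\mathbb D\varphi)_x$ is the transpose of $\varphi_x$.
\item[(B4)] The double leaves form an $R$-basis of the morphisms of all degrees between two Bott--Samelson bimodules.
\end{enumerate}

\begin{defn}
The realization $V$ \emph{satisfies Soergel's conjecture} if $\ch B_x=C_x$ for all $x\in W$.
\end{defn}

\section{Main theorems}

We first record two known results in the form we need. The lemma extends the equivalences of \cite{L2}; see \cite[Proposition 4.3]{H} and \cite[Proposition 2.10]{EH}.

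\begin{lem}\label{invariance}
Whether $V$ satisfies Soergel's conjecture depends only on its Cartan matrix, up to rescaling and up to isomorphism of the field generated by the entries.
\end{lem}

\begin{proof}
Rescaling does not change the category. Let $\Bbbk_1$ be the field generated by the entries. Let $V_1$ be the realization over $\Bbbk_1$ with the same Cartan matrix for which the $\alpha_s$ form a basis of $V_1^*$, and let $R_1$ be its polynomial ring. Base change along $R_1\to R$ sends Bott--Samelson bimodules to Bott--Samelson bimodules. It respects their decompositions, since these exist as soon as the $W$-translates of the $\alpha_s$ are inverted. It sends double leaves to double leaves, so by (B4) it commutes with the formation of morphism spaces.

The degree zero endomorphisms of $B_x\in\mathbf{B}(V_1)$ form a local algebra. Its residue field is $\Bbbk_1$, as one sees on the stalk at $x$. Reducing modulo polynomials of positive degree, we find that the degree zero endomorphism algebra of $R\otimes_{R_1}B_x$ is local too. So $B_x$ remains indecomposable, and the characters for $V_1$ and $V$ agree.
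\end{proof}

\begin{thm}[Elias--Williamson]\label{EW}
If the Cartan matrix of $V$ is Galois positive, then $V$ satisfies Soergel's conjecture.
\end{thm}

\begin{proof}
By Lemma \ref{invariance} we may assume that $V$ is real, that $A$ is positive, and that the families $(\alpha_s)$ and $(\alpha_s^\vee)$ are both linearly independent. Then $w(\alpha_s)$ and $w(\alpha_s^\vee)$ are nonnegative combinations of simple roots and simple coroots whenever $ws>w$ \cite[\S4.2]{BB}. The theorem of \cite{EW}, in the generality in which it is presented in \cite[Part 2]{R}, gives Soergel's conjecture for real reflection faithful representations with these properties. It remains to check reflection faithfulness.

Choose $\rho\in V^*$ positive on the simple coroots. By induction on the length, $\rho-w\rho$ is a nonzero nonnegative combination of simple roots for every $w\ne1$. So $V$ is faithful. Suppose that the fixed space of $w$ is a hyperplane. If $\det w=1$, then $w+w^{-1}=2$ on $V^*$, which gives the contradiction $(\rho-w\rho)+(\rho-w^{-1}\rho)=0$. Hence $\det w=-1$ and $w^2=1$. So $w$ is conjugate into a finite subgroup $W_K$. This subgroup acts by the sum of its geometric representation and a trivial one, and therefore $w$ is a reflection.
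\end{proof}

Our first theorem is the converse. Its proof uses Theorem \ref{EW} only for the geometric realization.

\begin{thm}\label{main}
Let $(W,\cS)$ be rich, and let $V$ be a realization whose Cartan matrix has entries algebraic over $\Q$. Then $V$ satisfies Soergel's conjecture if and only if its Cartan matrix is Galois positive.
\end{thm}

\subsection{}
Let $n\ge3$, and let $W$ be of type $\widetilde A_{n-1}$. This is the group of permutations $w$ of $\Z$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n(w(j)-j)=0$. The generator $s_j$, for $j\in\Z/n$, exchanges $j$ and $j+1$. For $q\in\Bbbk^\times$, let $V_q^*$ be the space spanned by symbols $\x_j$, $j\in\Z$, subject to
\[
\x_{j-n}=q\,\x_j .
\]
Put $w(\x_j)=\x_{w(j)}$, and $\alpha_{s_j}=\x_j-\x_{j+1}$ for $1\le j\le n$. This defines a realization $V_q$. Its Cartan matrix is the usual one, except that the two entries for the pair $s_n,s_1$ are $-q$ and $-q^{-1}$. Up to rescaling it is the realization of \cite{E2,EH}, whose parameter is a square root of ours.

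\begin{thm}\label{affine}
The realization $V_q$ satisfies Soergel's conjecture for all $n\geq3$ if and only if $q$ is transcendental or has a positive real conjugate. More precisely, if a sum of $k\ge2$ integral powers of $q$ vanishes (repetitions allowed), then the conjecture fails for all $n\ge5k-2$.
\end{thm}

\begin{rem}
Reflection faithfulness is no substitute for positivity. Suppose that $q$ is not a root of unity. An element $w$ acts on $V_q^*$ by a monomial matrix, and the dimension of its fixed space is the number of its cycles on $\Z/n$ with winding number zero. The winding numbers add up to zero, so $V_q$ is reflection faithful. For $q=-2$ we have $1+1+q=0$. Thus $V_{-2}$ is a reflection faithful representation over $\Q$ for which the conjecture fails in type $\widetilde A_{12}$. The values $q=1+\sqrt{-1}/N$, for integers $N\ge1$, show that there are bad parameters arbitrarily close to $q=1$.
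\end{rem}

\begin{rem}
Theorem \ref{main} needs some hypothesis on $W$, in view of \cite{EL}. For rich systems and Cartan matrices with transcendental entries we obtain a necessary condition (Proposition \ref{sums}), and we do not know whether it is sufficient. We also do not determine the bad parameters in type $\widetilde A_{n-1}$ for a fixed $n$.
\end{rem}

\section{Work over the fraction field of $R$}

\subsection{}
We begin with two kinds of objects which will play the role of polynomials inside a Bott--Samelson bimodule.

\begin{defn}
An \emph{insert} is an object $X$, with a polynomial $F$, an integer $d$ and a set of letters $L\subseteq\cS$, of one of the following two kinds.
\begin{enumerate}
\item[(a)] For $t\in\cS$, take $X=B_t$, $F=\alpha_t$, $d=1$ and $L=\{t\}$.
\item[(b)] Let $s\sim t$ and $1\le r<m_{st}/2$, and put $w=(st)^r$. Let $u,u'\in\cS$ satisfy $u\sim s$, $u\perp t$, $u'\sim t$ and $u'\perp s$. Take
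\[
X=B_wB_uB_{u'}(B_tB_s)^r,\qquad F=\sum_{y\le w}(-1)^{\ell(y)}y(\alpha_u\alpha_{u'}),
\]
with $d=2$ and $L=\{s,t,u,u'\}$.
\end{enumerate}
\end{defn}

In both cases $F$ is a form of degree $d$ in the simple roots indexed by $L$.

\begin{lem}\label{insert}
Suppose that $V$ satisfies Soergel's conjecture. For every insert we have $h_1(X)\in v^d+v^{d+1}\Z[v]$, and there are morphisms $\iota:R\to X$ and $\pi:X\to R$ of degree $d$ with $\pi\iota=F$.
\end{lem}

\begin{proof}
In case (a), take $\iota(1)=\frac12(\alpha_t\otimes1+1\otimes\alpha_t)$ and let $\pi$ be multiplication.

In case (b), we have $\pr_{\{s,t\}}(\ch X)=v^2C_w(C_tC_s)^r$. The element $(C_tC_s)^r$ is $C_{w^{-1}}$ plus an integer combination of other $C_y$. Moreover $h_1(C_wC_y)\in\delta_{w^{-1},y}+v\Z[v]$. This gives the first assertion.

Put $\partial_sf=(f-s(f))/\alpha_s$. There are morphisms of degree zero
\begin{align*}
R\to B_sB_s,&\qquad 1\mapsto\tfrac12(\alpha_s\otimes1\otimes1+1\otimes1\otimes\alpha_s),\\
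B_sB_s\to R,&\qquad f_0\otimes f_1\otimes f_2\mapsto f_0\,\partial_s(f_1)\,f_2 .
\end{align*}
If we multiply by $f$ in the middle factor between them, the composite is $f-s(f)$. Over $Q$, the bimodule $B_sB_s$ is the sum of four lines, indexed by the subwords of $(s,s)$. So the composite through the empty subword is $1$, and the composite through the full subword is $-1$. The other two lines do not contribute.

Nesting these morphisms gives $R\to(B_sB_t)^r(B_tB_s)^r\to R$. Only the palindromic subwords contribute. The one whose left half has product $y$ contributes $(-1)^{\ell(y)}$. Now multiply by $f$ in the middle, and apply an idempotent $\theta$ with image $B_w$ to the left half. The composite becomes
\[
\sum_y(-1)^{\ell(y)}\operatorname{tr}(\theta_y)\,y(f).
\]
Here $\operatorname{tr}(\theta_y)$ is the value of $h_y(C_w)$ at $v=1$. In a dihedral group this is $1$ for $y\le w$ and $0$ otherwise. For $f=\alpha_u\alpha_{u'}$, multiplication by $f$ factors through $B_uB_{u'}$ by case (a). So the composite factors through $X$ as required.
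\end{proof}

\begin{lem}\label{bubble}
In case (b), modulo the ideal $(\alpha_u,\alpha_{u'})$,
\[
F\equiv A_{su}A_{tu'}\frac{[2r]}{[2]}\;\alpha_s\Bigl((2[r]^2-1)\,\alpha_t-A_{st}[r]^2\alpha_s\Bigr).
\]
\end{lem}

\begin{proof}
The formula is compatible with rescaling. So after extending scalars we may assume $A_{su}=A_{tu'}=-1$ and $A_{st}=A_{ts}=-[2]$. For $i\in\Z$ put $\beta_i=[i-1]\alpha_s+[i]\alpha_t$, and define $\mu_i$ by
\[
\mu_0=\alpha_{u'},\qquad\mu_1=\alpha_u,\qquad\mu_{i+1}=\mu_{i-1}+\beta_i .
\]
We have $s(\beta_i)=-\beta_{-i}$ and $t(\beta_i)=-\beta_{2-i}$. It follows that $s(\mu_i)=\mu_{-i}$ and $t(\mu_i)=\mu_{2-i}$. Hence
\[
F=\sum_{i=-2r}^{2r-1}(-1)^i\mu_i\mu_{i+1}=-\sum_{i\text{ odd},\ |i|<2r}\mu_i\beta_i .
\]
Induction gives $\mu_{2j+1}\equiv[j]\beta_{j+1}$ for all $j\in\Z$. So the two terms $i=\pm(2r-1)$ contribute
\begin{multline*}
[r]\bigl([r]\alpha_s+[r-1]\alpha_t\bigr)\bigl([2r]\alpha_s+[2r-1]\alpha_t\bigr)\\
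-[r-1]\bigl([r-1]\alpha_s+[r]\alpha_t\bigr)\bigl([2r-2]\alpha_s+[2r-1]\alpha_t\bigr).
\end{multline*}
The coefficient of $\alpha_t^2$ is zero, and that of $\alpha_s^2$ is $[2r][r]^2-[2r-2][r-1]^2$. We have $[2][2r-1]=[2r]+[2r-2]$ and $[2][r][r-1]=[r]^2+[r-1]^2-1$. So $[2]$ times the coefficient of $\alpha_s\alpha_t$ is
\[
[2r](2[r]^2-1)-[2r-2](2[r-1]^2-1).
\]
The formula follows by induction on $r$.
\end{proof}

\subsection{}
We now regard $\partial_s=\alpha_s^{-1}(1-s)$ as an element of $Q\rtimes W$. These elements have square zero and satisfy the braid relations up to nonzero scalars (see \cite{E1}). For each $y\in W$, fix a reduced expression and let $\partial_y$ be the corresponding product. The $\partial_y$ form a left $R$-basis of the nil Hecke ring, the ring generated by $R$ and the $\partial_s$. The \emph{Demazure product} of a word is the largest among the products of its subwords.

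\begin{defn}
Let $Y=B_{s_1}\cdots B_{s_l}$, and let $x$ be the Demazure product of $(s_1,\dots,s_l)$. Let $X$ be obtained by placing inserts $X_1,\dots,X_N$, with data $F_i$, $d_i$, $L_i$, between the factors of $Y$. We call this a \emph{test} if $\sum_id_i=l-\ell(x)$ and
\begin{equation}\label{cond}
h_x(X)=h_x(Y)\prod_ih_1(X_i).
\end{equation}
Here characters are computed with $\ch B_w=C_w$, so the condition does not involve $V$.

In the product $X$, replace each factor $B_{s_j}$ of $Y$ by $\partial_{s_j}$ and each $X_i$ by $F_i$. The coefficient of $\partial_x$ in the result has degree zero. We call it the \emph{value} $I(V)\in\Bbbk$ of the test.
\end{defn}

For inserts of kind (a), the value is an intersection form in the sense of \cite{HW,W}.

\begin{prop}\label{test}
Consider a test, and two realizations $V$ and $V'$ which satisfy Soergel's conjecture and in which all $F_i$ are nonzero. Then $I(V)=0$ if and only if $I(V')=0$.
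\end{prop}

\begin{proof}
We show that $I(V)\neq0$ if and only if $B_x$ is a direct summand of $X$. The second condition says that the coefficient of $C_x$ in $\ch X$ has nonzero constant term, so it is the same for $V$ and $V'$. Put $d=l-\ell(x)$.

We have $Y_Q=\bigoplus_{e\in\{0,1\}^l}Q$, where $f=f_0\otimes\dots\otimes f_l$ has the coordinates
\[
f(e)=f_0\,s_1^{e_1}\bigl(f_1\,s_2^{e_2}(f_2\cdots)\bigr).
\]
The space $Y_Q^x$ consists of the coordinates with $s_1^{e_1}\cdots s_l^{e_l}=x$. Let $c(f)$ be the coefficient of $\partial_x$ in $f_0\partial_{s_1}f_1\cdots\partial_{s_l}f_l$. Only the $\partial_y$ with $y\le x$ occur in this product. Comparing the coefficients of $x$ in $Q\rtimes W$, we see that $c$ is a linear combination of the coordinates of $Y_Q^x$ with nonzero coefficients in $Q$. So $c$ is a nonzero $R$-linear map $Y^x\to R$.

The indecomposable summands of $Y$ are shifts of $B_y$ with $y\le x$. Hence every homogeneous $R$-linear map between $Y^x$ and $B_x^x=R(\ell(x))$, in either direction, comes from a morphism. We obtain morphisms $\varphi':B_x\to Y$ and $\psi':Y\to B_x$ of degree $-d$ such that $\varphi'_x(1)$ is the image of $1\otimes\dots\otimes1$ and $\psi'_x=c$.

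Composing with the morphisms of Lemma \ref{insert} gives $\varphi:B_x\to X$ and $\psi:X\to B_x$ of degree zero, with
\[
\psi_x\varphi_x=I(V).
\]
Multiplication by the $F_i$ in their respective places is invertible on $Y_Q^x$. Therefore $\varphi_x\neq0$ and $\psi_x\ne0$.

If $I(V)\ne0$, then $\psi\varphi$ is not nilpotent. It is thus an automorphism of $B_x$, and $B_x$ is a summand of $X$.

For the converse, note that the lowest degree part of $Y^x$ is the line spanned by the image of $1\otimes\dots\otimes1$. So the top term of $h_x(Y)$ is $v^d$. This polynomial is invariant under $v\mapsto v^{-1}$, because $\ch Y$ is self-dual and $x$ is maximal in its support. By \eqref{cond} and Lemma \ref{insert} we get $h_x(X)\in1+v\Z[v]$. By (B2), the degree zero $R$-linear maps $X^x\to B_x^x$ therefore form a line. Since $\ch X$ is self-dual, $\mathbb DX\simeq X$. So by (B3) the components at $x$ of the degree zero morphisms $B_x\to X$ also lie on a line. If $B_x$ is a summand of $X$, the components at $x$ of the inclusion and the projection are thus multiples of $\varphi_x$ and $\psi_x$. Their composite is $1$, so $I(V)\ne0$.
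\end{proof}

\subsection{}
In a rich system there are tests which carry out arbitrarily long computations.

\begin{defn}
A \emph{circuit} consists of the following data:
\begin{itemize}
\item inserts $X_1,\dots,X_N$, one for each \emph{stage};
\item for each $i$, a set $G_i\subseteq\cS\setminus L_i$ of at most four pairwise commuting generators;
\item subsets $J_i\subseteq G_{i-1}\cap G_i$ for $2\le i\le N$. We put $J_1=J_{N+1}=\emptyset$.
\end{itemize}
Each $a\in G_i\setminus J_i$ \emph{opens a wire} $\gamma$ with letter $a_\gamma=a$. This wire is \emph{closed} at the first stage $j\ge i$ with $a\notin J_{j+1}$, and it is \emph{present} at the stages $i,\dots,j$. Thus the wires present at stage $i$ correspond bijectively to $G_i$. We require that there be exactly $d=\sum_id_i$ wires.

Attach a variable $\xi_\gamma$ to each wire. Let $\bar F_i$ be the value of $F_i$ at $\sum\xi_\gamma\alpha_{a_\gamma}^\vee$, where the sum runs over the wires present at stage $i$. The \emph{value} of the circuit is the coefficient of $\prod_\gamma\xi_\gamma$ in $\bar F_1\cdots\bar F_N$.
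\end{defn}

\begin{prop}\label{circuit}
Let $(W,\cS)$ be rich. For every circuit there is a test which has the same value, up to a nonzero scalar, in every realization.
\end{prop}

\begin{proof}
\emph{Step 1: the word.} Put $K_i=G_i\cup L_i$. For $i=2,\dots,N$ in turn, consider the set
\[
E_i=K_{i-1}\cup K_i\cup\{p_{i-1},p'_{i-1}\},
\]
where $p_1$ and $p_1'$ are to be ignored. It has at most $18$ elements. By richness, we can choose $p_i\sim p_i'$ outside $E_i$, both commuting with $J_i$ and both adjacent to every element of $E_i\setminus J_i$. We call these letters \emph{separators} and put $g_i=p_ip_i'$. For a set $G$ of commuting generators write $B_G=\prod_{a\in G}B_a$. Define
\[
Z_i=B_{G_i\setminus J_i}\,X_i\,B_{G_i\setminus J_{i+1}},\qquad
X=Z_1\,B_{p_2}B_{p_2'}\,Z_2\cdots B_{p_N}B_{p_N'}\,Z_N .
\]
Let $Y$ be the same product without the inserts. Let $w_i$ be the product of the elements of $G_i\setminus J_{i+1}$, and consider the word
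\[
x=w_1\,g_2\,w_2\cdots g_N\,w_N .
\]

Between any two occurrences of a letter in this word there is a pair $p_j,p_j'$ of letters adjacent to it. So commutations never produce a factor $ss$, or a factor $sts$ with $s\sim t$. By Tits' theorem the word is reduced, and all reduced expressions of $x$ are obtained from it by commutations. Consecutive separators are adjacent, so all these expressions contain $(p_2,p_2',\dots,p_N,p_N')$ as a subword.

In $Y$, the letter which opens a wire commutes with every letter up to the one which closes it. So, up to commutations, the word of $Y$ is the word of $x$ with the $d$ wire letters doubled. Its Demazure product is $x$, and its length is $\ell(x)+d$.

\smallskip
\emph{Step 2: condition \eqref{cond}.} Expand $C_p=H_p+v$ for each separator $p$ in $\ch X$. Consider any word of the form $\underline u_1\,p_2p_2'\,\underline u_2\cdots p_Np_N'\,\underline u_N$, with $\underline u_i$ a word in $K_i$. The sequence of separators occurs in it as a subword in only one way, because its leftmost and its rightmost occurrences are both the displayed one. By Step 1, the terms in which a separator is omitted therefore do not involve $H_x$. Hence
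\begin{equation}\label{kept}
h_x(X)=h_x\bigl(\ch(Z_1)H_{g_2}\ch(Z_2)\cdots H_{g_N}\ch(Z_N)\bigr).
\end{equation}

Write $D(y)$ for the right descent set of $y$. We use two standard facts.
\begin{enumerate}
\item[(i)] If $D(y)\cap K=\emptyset$ and $u\in W_K$, then $\ell(yu)=\ell(y)+\ell(u)$ and $D(yu)\subseteq D(y)\cup K$.
\item[(ii)] If $p\sim t$ both lie in $D(y)$, then $y$ has a reduced expression ending in $ptp$. In particular $p\in D(ypt)$.
\end{enumerate}
For $i\ge2$, call $y$ \emph{$i$-good} if $D(y)=\{p_i'\}$ and $D(yp_i')=\{p_i\}$. The identity is the only $1$-good element. We claim that if $y$ is $i$-good and $u\in W_{K_i}$ is minimal in $uW_{J_{i+1}}$, then $yug_{i+1}$ is $(i+1)$-good, and the lengths add.

Put $z=yu$, $p=p_{i+1}$ and $p'=p'_{i+1}$. By (i), $D(z)\subseteq(K_i\setminus J_{i+1})\cup\{p_i'\}$. In particular $p,p'\notin D(z)$. Suppose that $t\in D(zp)$ with $t\ne p$. Then $t\in D(z)$ by (i), so $t\sim p$, and (ii) gives $p\in D(zt)$. But $zt\in yp_i'\,W_{K_i\cup\{p_i'\}}$, so (i) gives $D(zt)\subseteq K_i\cup\{p_i,p_i'\}$, a contradiction. Thus $D(zp)=\{p\}$. Now $p'\in D(zpp')\subseteq\{p,p'\}$. If $p$ were in this set, (ii) would give $p'\in D(z)$. This proves the claim.

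We expand \eqref{kept} from left to right. At stage $i$ we write the current element of $\cH_{K_i}$ as $\sum_uH_u\kappa_u$, with $u$ minimal in $uW_{J_{i+1}}$ and $\kappa_u\in\cH_{J_{i+1}}$. We then move $\kappa_u$ past $H_{g_{i+1}}$, with which it commutes. By the claim, each sequence of choices $(u_1,\dots,u_N)$ gives a multiple of $H_{u_1g_2u_2\cdots g_Nu_N}$. Different sequences give different elements of $W$, because an $i$-good element is minimal in its coset modulo $W_{K_i}$.

So only the sequence $(w_1,\dots,w_N)$ contributes to $H_x$. Since $w_iW_{J_{i+1}}\subseteq W_{G_i}$, we may apply $\pr_{G_i}$ at stage $i$. As $L_i\cap G_i=\emptyset$, this replaces $\ch X_i$ by $h_1(X_i)$. The same computation applies to $Y$, and \eqref{cond} follows.

\smallskip
\emph{Step 3: the value.} A subword of the word of $Y$ has product $x$ exactly when it contains all separators and one of the two letters of each wire. Put $e_\gamma=1$ if it contains the opening letter of $\gamma$, and $e_\gamma=0$ otherwise. Let $x_i=w_1g_2\cdots w_{i-1}g_i$. The root $\beta_\gamma=x_i(\alpha_{a_\gamma})$ is the same for all stages $i$ at which $\gamma$ is present.

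We compute the coefficient of $x$ in $Q\rtimes W$, and compare it with the coefficient of $x$ in $\partial_x$, taken for the reduced word above. Each separator gives the same factor in both. The closing letter of $\gamma$ gives $-1/\beta_\gamma$, whatever $e_\gamma$ is, as does the corresponding letter in $\partial_x$. The opening letter gives $(-1)^{e_\gamma}/\beta_\gamma$. Therefore
\[
I(V)=\prod_\gamma\beta_\gamma^{-1}\sum_{e\in\{0,1\}^d}(-1)^{\sum e_\gamma}\prod_i\Bigl(x_i\prod_{\gamma\text{ present at }i}a_\gamma^{e_\gamma}\Bigr)(F_i).
\]
The group element in the $i$-th factor sends $\lambda\in V^*$ to $x_i(\lambda)-\sum_\gamma e_\gamma\langle\lambda,\alpha_{a_\gamma}^\vee\rangle\beta_\gamma$. So this factor is a polynomial in $e$ of degree at most $d_i$. Its part of degree $d_i$ is $\bar F_i$ evaluated at $\xi_\gamma=-e_\gamma\beta_\gamma$. For a polynomial in $e$ of degree at most $d$, the alternating sum over $\{0,1\}^d$ is $(-1)^d$ times the coefficient of $\prod_\gamma e_\gamma$. Hence $I(V)$ is the value of the circuit.
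\end{proof}

\section{Proofs of the theorems}

The following lemma is of classical Perron--Frobenius type. For a cyclic group it is the known description of the roots of polynomials with nonnegative integer coefficients (see \cite{D}).

\begin{lem}\label{perron}
Let $\Gamma$ be a subgroup of the multiplicative group of a number field. Suppose that no nonempty finite sum of elements of $\Gamma$, with repetitions allowed, is zero. Then the field has an embedding $\sigma$ in $\mathbb C$ with $\sigma(\Gamma)\subseteq\R_{>0}$.
\end{lem}

\begin{proof}
The $\Q$-span $E$ of $\Gamma$ is a subfield. Suppose that $-1$ lies in the convex cone generated by $\Gamma$ in $E\otimes_\Q\R$. By Carath\'eodory's theorem it is a nonnegative combination of linearly independent elements of $\Gamma$. The coefficients are then rational, and clearing denominators gives a vanishing sum. So this cone is not the whole space, and its dual cone is nonzero. The dual cone contains no line, since $\Gamma$ spans.

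Choose a nonzero closed convex $\Gamma$-stable subcone $\mathcal C$ of the dual cone, of minimal dimension. By Brouwer's theorem each $\gamma\in\Gamma$ has an eigenvector in $\mathcal C$ with positive eigenvalue. The eigenspace is $\Gamma$-stable because $\Gamma$ is commutative, so it contains $\mathcal C$ by minimality. Thus any nonzero $\chi\in\mathcal C$ satisfies $\chi(\gamma y)=\sigma(\gamma)\chi(y)$ for all $\gamma$ and $y$, with $\sigma(\gamma)>0$. Then $\chi(1)\neq0$, and $\chi/\chi(1)$ is a field embedding $E\to\R$ which is positive on $\Gamma$. Extend it to the number field.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
One implication is Theorem \ref{EW}. For the other, let $(W,\cS)$ be rich and let $V$ satisfy Soergel's conjecture.

Let $a\perp a'$. A \emph{link} from $a$ to $a'$ is one of the following.
\begin{enumerate}
\item[(a)] An insert $B_t$ with $t\sim a$ and $t\sim a'$. Its \emph{support} is $\{a,a',t\}$, and its \emph{ratio} is $A_{at}/A_{a't}$.
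\item[(b)] An insert of kind (b) with $2[r]^2\ne1$, together with a generator $c$ with $c\perp a$ and $c\perp a'$. We require that $a,c\sim s$ and $a'\sim t$, and that all other pairs in $\{a,a',c\}\times\{s,t,u,u'\}$ satisfy $\perp$. Its \emph{support} is $\{a,a',c,s,t,u,u'\}$, and its \emph{ratio} is
\begin{equation}\label{ratio}
-\frac{2[r]^2}{2[r]^2-1}\cdot\frac{A_{st}A_{as}}{A_{a't}} .
\end{equation}
\item[(c)] A link of kind (a) or (b) from $a'$ to $a$, taken backwards. It has the same support and the inverse ratio.
\end{enumerate}
We name the variable of a wire after its letter. In case (a), $\bar F=\lambda\xi_a+\lambda'\xi_{a'}$, where $\lambda,\lambda'\ne0$ and $\lambda/\lambda'$ is the ratio. In case (b), Lemma \ref{bubble} shows that the same holds for the coefficient of $\xi_c$ in $\bar F$. Every link for $V$ is also a link for the geometric realization $V_0$. Its ratio there is positive, since $[r]\ge1$ in $V_0$.

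Fix generators $a_0\perp b_0$. A \emph{short loop} is a sequence of at most five consecutive links from $a_0$ to $a_0$. Its ratio is the product of the ratios of its links. Let $\Gamma\subseteq\Bbbk^\times$ be the group generated by the ratios of the short loops. The next statement does not require $A$ to be algebraic.

\begin{prop}\label{sums}
No nonempty finite sum of elements of $\Gamma$ is zero.
\end{prop}

\begin{proof}
We build a circuit stage by stage. Between two stages exactly two wires are open, with letters $a\perp b$. In the product of the $\bar F_i$ obtained so far, take the coefficient of the product of the variables of the closed wires. It will always be a nonzero multiple of $\xi_a+\zeta\xi_b$ for some $\zeta\in\Bbbk$. We call $(a,b,\zeta)$ the \emph{state}.

\emph{Start and finish.} Choose $t$ with $t\sim a_0$ and $t\perp b_0$. The first stage opens $a_0$ and $b_0$ and has the insert $B_t$. It produces the state $(a_0,b_0,0)$. The last stage starts from a state $(a_0,b_0,\zeta)$, has the same insert, and closes both wires. The value of the circuit is then a nonzero multiple of $\zeta$. Each intermediate stage will open $d_i$ wires, so the total number of wires is $\sum_i d_i$.

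\emph{Moving a wire.} In the state $(a,b,\zeta)$, take a link from $a$ to $a'$, with ratio $\kappa$, such that $b\perp y$ for all $y$ in its support. Use its insert in a stage which opens $a'$ and closes $a$. For an insert of kind (b), this stage also opens and closes $c$. The coefficient of $\xi_a$ in $(\xi_a+\zeta\xi_b)(\lambda\xi_a+\lambda'\xi_{a'})$ is $\lambda'\xi_{a'}+\lambda\zeta\xi_b$. So the new state is $(a',b,\kappa\zeta)$. In the same way, a link from $b$ to $b'$ with ratio $\kappa$, such that $a\perp y$ for all $y$ in its support, gives the state $(a,b',\kappa^{-1}\zeta)$.

\emph{Multiplication.} Take a short loop with ratio $\gamma$. The supports of its links, together with $b_0$, contain at most $36$ generators. Choose $b_1$ with $b_1\perp y$ for each such generator $y$. Then choose $t$ with $t\sim b_0$, $t\sim b_1$ and $t\perp a_0$. Move the second wire from $b_0$ to $b_1$ by $B_t$, move the first wire around the loop, and move the second wire back by $B_t$. This changes $(a_0,b_0,\zeta)$ into $(a_0,b_0,\gamma\zeta)$. Loops can be reversed, so we can multiply $\zeta$ by any element of $\Gamma$.

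\emph{Addition.} Choose $a'$ with $a'\perp a_0$ and $a'\perp b_0$, and choose $t$ adjacent to $a_0$, $a'$ and $b_0$. A stage with insert $B_t$ which opens $a'$ and closes $a_0$ changes $(a_0,b_0,\zeta)$ into
\[
\Bigl(a',\ b_0,\ \frac{A_{a_0t}\,\zeta+A_{b_0t}}{A_{a't}}\Bigr).
\]
Move the first wire back to $a_0$ by an insert $B_{t'}$ with $t'\sim a'$, $t'\sim a_0$ and $t'\perp b_0$. The total effect is $\zeta\mapsto\gamma_0\zeta+\eta$, where $\eta\ne0$ and $\gamma_0$ is the ratio of the short loop given by $t$ and $t'$. Multiplying first by $\gamma_0^{-1}$, we obtain the operation $\zeta\mapsto\zeta+\eta$.

Now let $\gamma_1,\dots,\gamma_k\in\Gamma$ with $k\geq 1$, each written as a product of ratios of short loops. Starting from $\zeta=0$, add $\eta$, multiply by $\gamma_1/\gamma_2$, add $\eta$, multiply by $\gamma_2/\gamma_3$, and so on. After the $k$-th addition multiply by $\gamma_k$. The value of this circuit is a nonzero multiple of $\gamma_1+\dots+\gamma_k$.

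The same computation applies to the same circuit in $V_0$. There the corresponding $\gamma_i$ are positive, so the value is nonzero. Both $V$ and $V_0$ satisfy Soergel's conjecture, and all the $F_i$ are nonzero in both. By Propositions \ref{circuit} and \ref{test}, the value in $V$ is nonzero.
\end{proof}

We now assume that $A$ is algebraic. For each $a\in\cS$, richness provides a path of two links of kind (a) from $a_0$ to $a$. Let $d_a$ be its ratio. If a link from $a$ to $a'$ has ratio $\kappa$, then $d_a\kappa/d_{a'}$ is the ratio of a short loop. It is also the ratio of this link after rescaling by $(d_a)$. So after this rescaling all ratios of links lie in $\Gamma$. By Proposition \ref{sums} and Lemma \ref{perron}, we can embed the field generated by the entries of $A$ in $\mathbb C$ so that \emph{every link has positive ratio}. We show that $A$ is then positive.

Let $a$ and $a'$ be any two generators adjacent to $t$. Choose $a''\sim t$ with $a''\perp a$ and $a''\perp a'$. The insert $B_t$ gives links from $a$ to $a''$ and from $a''$ to $a'$. Hence
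\begin{equation}\label{column}
A_{at}/A_{a't}>0\qquad\text{whenever }a\sim t\text{ and }a'\sim t .
\end{equation}

Let $s\sim t$. By richness we can choose $u,u',a,c,a'$, one after another, as required for a link of kind (b). Take $r=1$ in \eqref{ratio}. Since $A_{st}/A_{a't}>0$ by \eqref{column}, we get $A_{as}<0$. By \eqref{column} again, $A_{ts}<0$. So all entries $A_{st}$ with $s\sim t$ are real and negative.

We may now take $[2]>0$, and all quantum numbers are real. For general $r$, the positivity of \eqref{ratio} gives
\begin{equation}\label{half}
[r]^2\ge\tfrac12\qquad\text{for }1\le r<m_{st}/2 .
\end{equation}
If $[2]\ge2$, then $m_{st}=\infty$ and there is nothing more to prove. Otherwise $[2]=2\cos\vartheta$ with $0<\vartheta<\pi/2$, and $[r]=\sin(r\vartheta)/\sin\vartheta$. If $m_{st}$ were infinite, $\vartheta/\pi$ would be irrational by Definition \ref{real}. Then $[r]^2$ would take arbitrarily small values, contradicting \eqref{half}.

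So $m=m_{st}$ is finite, and $\vartheta=j\pi/m$ with $j$ prime to $m$ and $j<m/2$. Suppose that $j\ge2$. Then $m\ge5$, and there is $r$ with $1\le r<m/2$ and $rj\equiv\pm1\pmod m$. For this $r$,
\[
[r]^2=\frac{\sin^2(\pi/m)}{\sin^2(j\pi/m)}\le\frac{\sin^2(\pi/m)}{\sin^2(2\pi/m)}=\frac1{4\cos^2(\pi/m)}<\frac12 ,
\]
contradicting \eqref{half}. Hence $j=1$, and $A$ is positive. \hfill$\Box$

\subsection{Proof of Theorem \ref{affine}}
If $q$ is transcendental or has a positive real conjugate, then $\Q(q)$ embeds in $\R$ with $q>0$, and Theorem \ref{EW} applies. Otherwise Lemma \ref{perron}, applied to $\Gamma=q^{\Z}$, gives a vanishing sum of powers of $q$. So it suffices to prove the second assertion. After multiplying by a power of $q$, we may assume that the exponents satisfy $1\le n_1\le\dots\le n_k$.

For $n\ge5k-2$ we construct a test, independent of $q$, whose value in $V_q$ is a nonzero multiple of $q^{n_1}+\dots+q^{n_k}$. This suffices. The realization $V_1$ satisfies Soergel's conjecture and gives a nonzero value, so Proposition \ref{test} applies.

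\smallskip
\emph{The blocks.} Cut $\{1,\dots,n\}$ into consecutive intervals
\[
T_1,\dots,T_k,\ U_1,\dots,U_k,\ E .
\]
Here $T_1$, $T_k$ and all the $U_i$ have two elements, the other $T_i$ have three, and $E$ has $n-5k+2$. We call the $T_i$ and $U_i$ \emph{blocks}. Put $\nu=-2\sum_in_i$, and cut $\{\nu+1,\dots,\nu+n\}$ into consecutive intervals
\[
U_1',T_1',\ U_2',T_2',\ \dots,\ U_k',T_k',\ E'
\]
of the corresponding sizes. Let $g$ be the periodic permutation which is increasing on each of these intervals and satisfies
\[
g(T_i')=T_i,\qquad g(U_i')=U_i-n_in,\qquad g(E')=E .
\]
The choice of $\nu$ ensures that $g\in W$.

Let $J$ be the set of generators inside the blocks, and $J'$ the set of generators inside the $T_i'$ and $U_i'$. Then $gJ'g^{-1}=J$. Let $K\supset J$ be the set of generators inside $\bigcup_iT_i$ or inside $\bigcup_iU_i$. Let $K'\supset J'$ be the set of generators inside the intervals $U_i'\cup T_i'$. We call the $2k-2$ elements of $K\setminus J$ \emph{rails}, and the $k$ elements of $K'\setminus J'$ \emph{rungs}.

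The permutation $g$ is increasing on each $U_i'\cup T_i'$, and $g^{-1}$ is increasing on $\bigcup_iT_i$ and on $\bigcup_iU_i$. So $g$ is the minimal element of $W_KgW_{K'}$. An element of $W_K\cap gW_{K'}g^{-1}$ preserves every block, so this intersection is $W_J$. It follows that every element of $W_KgW_{K'}$ is uniquely of the form $ugu'$, with $u\in W_K$ minimal in $uW_J$ and $u'\in W_{K'}$, and that the lengths add \cite[\S2.1]{GP}.

\smallskip
\emph{The test.} Let $z\in W_J$ be the product of the elements $s_j$ for the blocks $\{j,j+1\}$ and $s_{j+1}s_j$ for the blocks $\{j,j+1,j+2\}$. Then $\ell(z)=3k-2$. Let $w_J$ and $w_{J'}$ be the longest elements of $W_J$ and $W_{J'}$. Write $Y_w$ for the Bott--Samelson bimodule of a fixed reduced expression of $w$, and put
\[
Y=Y_z\,Y_g\,Y_{w_{J'}},\qquad
X=Y_z\Bigl(\prod_{t\in K\setminus J}B_t\Bigr)Y_g\Bigl(\prod_{t\in K'\setminus J'}B_t\Bigr)Y_{w_{J'}} .
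\]
The Demazure product of the word of $Y$ is $x=w_Jg=gw_{J'}$, and there are $\ell(z)$ inserts, all of kind (a).

To check \eqref{cond}, write $\ch X=h\cdot\ch(Y_g)\cdot h'$ with $h\in\cH_K$ and $h'\in\cH_{K'}$. The terms $H_y$ of $\ch Y_g$ with $y<g$ lie in other double cosets, so $h_x(X)=h_x(hH_gh')$. By the factorization $ugu'$, this coefficient depends only on $\pr_J(h)$ and $\pr_{J'}(h')$. Each rail occurs once in $h$ and each rung occurs once in $h'$, so these projections replace every insert by $v$. This proves \eqref{cond}.

\smallskip
\emph{The value.} Let $P$ be the product of the roots of the rails, and $P'$ the product of the roots of the rungs. We need the coefficient of $\partial_x$ in $\partial_zP\,\partial_gP'\,\partial_{w_{J'}}$. We have $\partial_gP'=g(P')\partial_g$ modulo terms $\partial_y$ with $y<g$, and these again do not contribute. The product $\partial_g\partial_{w_{J'}}$ is a nonzero multiple of $\partial_x$. Moreover $\partial_sf\partial_x=\partial_s(f)\partial_x$ for $s\in J$ and $f\in R$. So, up to a nonzero scalar,
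\[
I(V_q)=\partial_z\bigl(P\,g(P')\bigr).
\]

For a block $M$ put $f_M=\x_{\min M}$ and $l_M=-\x_{\max M}$. Up to sign and a power of $q$,
\[
P\,g(P')=\prod_{i=1}^{k-1}(l_{T_i}+f_{T_{i+1}})\ \prod_{i=1}^{k-1}(l_{U_i}+f_{U_{i+1}})\ \prod_{i=1}^{k}(q^{n_i}l_{U_i}+f_{T_i}).
\]
The operator $\partial_z$ is a product of operators acting on the separate blocks. On a block of size two it sends both $f$ and $l$ to $1$. On a block of size three it sends both $f^2$ and $fl$ to $1$, and the monomial $l^2$ does not occur.

A term of the expanded product assigns each rail and each rung to one of its two blocks. It survives exactly when each block $M$ receives $|M|-1$ of them. The blocks $U_1,\dots,U_k$ must receive $k$ in total and are joined by $k-1$ rails. So they receive exactly one rung, say the $i$-th. This forces everything else. Each rail between two of the $U_j$ goes to the block farther from $U_i$, and each rail between two of the $T_j$ goes to the block nearer to $T_i$. This assignment contributes $q^{n_i}$. Hence $I(V_q)$ is a nonzero multiple of $q^{n_1}+\dots+q^{n_k}$. \hfill$\Box$

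\end{document}
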